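\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dsc}[thm]{Discussion}

\renewcommand{\theenumi}{\roman{enumi}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dpr}{dp-rk}
\DeclareMathOperator{\spwt}{spwt}
\DeclareMathOperator{\swt}{swt}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\ph}{\varphi}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\title{On stable weight and dp-rank in dependent theories}
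\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Usvyatsov's theorem that dp-rank bounds stable pre-weight
directly from the definitions. The proof uses neither definability nor
stationarity of generically stable types, and works over any set.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection{Introduction}

Usvyatsov's study of generically stable types \cite{Us} ends, in its
section 8, with the result called there the main theorem: if $T$ is
dependent, $A$ is an extension base and $p\in S(A)$, then
\[
\dpr(p)\ge\spwt(p).
\]
That is, the dp-rank of $p$ bounds the number of independent
generically stable tuples with which one realization of $p$ can divide.
Our aim is an elementary proof of this inequality. The assumption on
$A$ will not be needed.

The original proof takes sequences which witness dividing and makes
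them mutually indiscernible. It uses definability, stationarity,
generic stability of products, a strong symmetry lemma and the
Erd\H{o}s--Rado theorem. One can also go through Shelah's lemma on
strict nonforking (\cite{Sh783}; see Kaplan and Usvyatsov \cite{KU}).
This takes a symmetry argument, to see that the given tuples form a
strictly nonforking sequence, followed by an extraction of
indiscernibles. The simplest argument we know of, and the closest to
ours, is indicated by Onshuus and Usvyatsov alongside Theorem 4.12 of
\cite{OU}. They extend the given tuples to Morley sequences, which are
mutually indiscernible by stationarity. That argument is short once
one has the stationarity theorem and knows that these sequences
witness dividing.

We keep their choice of Morley sequences and remove the theory behind
it. The proof has two steps. First, among the copies of an
indiscernible set on which a formula holds almost everywhere, we take
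one with the most exceptions. This one choice gives both the
witnessing of dividing and the instance of symmetry that we need.
Second, we treat the independent tuples as a queue: the first one is
extended to an indiscernible set and sent to the back, and so on. No
Lascar types, invariant types, imaginaries or extraction of
indiscernibles occur.

The first step is a variant of the maximal alternation argument behind
Poizat's eventual types (see \cite{Us2}), and of the proof by Ben
Yaacov and Chernikov that dependent theories are resilient \cite{BC}.
Its consequences, listed in Lemma \ref{lem:three}, are known. Clauses
(i) and (iii) are essentially in \cite{Us}, and clause (ii) follows
from resilience; see \cite{BC} and the description of witnesses in
\cite{KU}. What we add is their common derivation from Lemma
\ref{lem:replace}, and the induction which makes stationarity
unnecessary.

\medskip
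The sections are arranged in the following way.

Section 2 proves three standard facts and the Replacement Lemma.

Section 3 applies this lemma to nonforking indiscernible sets.

Section 4 proves the main theorem, Theorem \ref{thm:main}.

The Appendix, which is not used elsewhere, recovers the definability
and stationarity theorems of \cite{Us} from the same lemma.

\subsection{Notations}

We work in a monster model $\fC$ of a complete theory $T$. Lower case
letters stand for finite tuples, and $A,B,C,D$ for small sets,
enumerated when necessary. Indiscernible sequences are indexed by
$\omega$. Their terms are counted by index, and ``almost all'' means
all but finitely many. An \emph{indiscernible set} over $A$ is an
$A$-indiscernible sequence whose type over $A$ is unchanged by
permuting the indices. To \emph{move} a tuple \emph{over} $B$ is to
replace it by its image under an automorphism fixing $B$ pointwise.
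We write $C\ind_A D$ when $\tp(C/AD)$ does not fork over $A$. The
order of $C$ and $D$ matters.

\subsection{Preliminaries}

A formula $\ph(x,b)$ \emph{divides} over $A$ \emph{along} $J$ if $J$
is an $A$-indiscernible sequence starting with $b$ and
$\{\ph(x,b'):b'\in J\}$ is inconsistent. It \emph{forks} over $A$ if
it implies a finite disjunction of formulas dividing over $A$. A
complete type divides (forks) if one of its formulas does. So $\ind$
is invariant, monotone and of finite character on both sides.

It also satisfies \emph{extension}: if $C\ind_A D$, then any small
tuple $E$ can be moved over $AD$ so that $C\ind_A DE$. Indeed, the
forking formulas form an ideal, so $\tp(C/AD)$ has a completion over
$ADE$ containing none of them. Realize this completion and move the
realization back to $C$ over $AD$.

The theory is \emph{dependent} if for each formula $\theta(y,z)$ there
is $k$ for which there are no tuples $b_n$ ($n<k$) and $c_S$
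($S\subseteq k$) with $\models\theta(b_n,c_S)\iff n\in S$.
Equivalently, no formula changes its truth value infinitely often
along an indiscernible sequence.

\subsection{Global Assumptions}

Throughout, $T$ is dependent and $A$ is an arbitrary small set.

\section{Indiscernible sets and nonforking}

The first two facts can be found in Shelah \cite{Sh783} and the third
in \cite{Sh715}. We include proofs so that the whole argument is on
the page.

\begin{fct}\label{fct:preserve}
Let $I$ be an indiscernible sequence (set) over $B\supseteq A$, and
let $C\ind_A BI$. Then $I$ is an indiscernible sequence (set) over
$BC$.
\end{fct}

\begin{proof}
Let $u_0$ be a finite tuple of terms of $I$ with increasing
(respectively, distinct) indices. Let $u_1,u_2,\dots$ be increasing
tuples of the same length, each lying after the previous one. Then
$\seq{u_n:n<\omega}$ is $B$-indiscernible. By dependence, for $\chi$
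over $B$ the set
$\{\chi(x,u_{2n})\wedge\neg\chi(x,u_{2n+1}):n<\omega\}$ is
inconsistent. So $\chi(x,u_0)\wedge\neg\chi(x,u_1)$ divides over $B$,
hence over $A$, and no tuple from $C$ satisfies it. Thus
$u_0\equiv_{BC}u_1$. Any two choices of $u_0$ of the same length admit
a common $u_1$.
\end{proof}

\begin{fct}[Left transitivity]\label{fct:left}
If $C_j\ind_A DC_{<j}$ for all $j<\beta$, then $C_{<\beta}\ind_A D$.
\end{fct}

\begin{proof}
We may assume that $\beta$ and all $C_j$ are finite. Let $c$ enumerate
$C_{<\beta}$. Suppose that $\tp(c/AD)$ implies
$\bigvee_{l<m}\psi_l(x,e_l)$, where $\psi_l(x,e_l)$ divides over $A$
along $J_l$. This remains true when $J_{<m}$ is moved over $AD$. For
$j=0,1,\dots$ in turn, move $J_{<m}$ over $ADC_{<j}$ so that
$C_j\ind_A DC_{<j}J_{<m}$. By Fact \ref{fct:preserve} and induction,
each $J_l$ is then indiscernible over $AC_{\le j}$. At the end $c$
satisfies some $\psi_l(x,e_l)$, hence all its instances along $J_l$,
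a contradiction.
\end{proof}

\begin{fct}\label{fct:few}
For each $\theta(y,z)$ there is $k$ such that, for every indiscernible
set and every $c$, the formula $\theta(y,c)$ either holds of fewer
than $k$ terms or fails for fewer than $k$ terms.
\end{fct}

\begin{proof}
Take $k$ from the definition of dependence. If there were $k$ terms of
each kind, then by permuting terms we would find, for every
$S\subseteq k$, a conjugate $c_S$ of $c$ which cuts out $S$ on the
first $k$ terms.
\end{proof}

The following lemma is our main tool.

\begin{lem}[Replacement Lemma]\label{lem:replace}
Let $I$ be an indiscernible set over $A$, and let $\theta(y)$ be a
formula over $\fC$ which holds of infinitely many terms of $I$. Then
there is $I'=\seq{b'_n:n<\omega}\equiv_A I$ such that
\[
\tp(b'_0/Ab'_{>0})\vdash\theta(y).
\]
\end{lem}

\begin{proof}
Consider all $I'\equiv_A I$ with infinitely many terms satisfying
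$\theta$. By Fact \ref{fct:few}, there is a finite bound on the number
of terms of such an $I'$ for which $\theta$ fails. Choose $I'$ with
the most failures, and permute it so that $\theta(b'_0)$ holds. If a
realization of $\tp(b'_0/Ab'_{>0})$ failed $\theta$, then putting it
in place of $b'_0$ would give one more failure.
\end{proof}

\section{Generically stable types}

We use the definition of \cite{Us}.

\begin{dfn}
An indiscernible set $\seq{b_n:n<\omega}$ over $A$ is
\emph{nonforking} if $b_n\ind_A b_{<n}$ for all $n$. A type in $S(A)$
is \emph{generically stable} if it is realized by the terms of a
nonforking indiscernible set over $A$.
\end{dfn}

Every nonforking indiscernible set over $A$ satisfies
\begin{equation}\label{eq:both}
b_0\ind_A b_{>0}\qquad\text{and}\qquad b_{>0}\ind_A b_0.
\end{equation}
For the first relation, transpose $0$ and $n$ in $b_n\ind_A b_{<n}$
and use finite character. The second is an instance of Fact
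\ref{fct:left}. Each of the two combines with the Replacement Lemma to
give one clause below.

\begin{lem}\label{lem:three}
Let $I=\seq{b_n:n<\omega}$ be a nonforking indiscernible set over $A$.
\begin{enumerate}
\item A formula $\theta(y)$ over $\fC$ which holds of infinitely many
$b_n$ does not fork over $A$.
\item If $\ph(x,y)$ is over $A$ and $\ph(x,b_0)$ divides over $A$,
then for each $a$ only finitely many $n$ satisfy $\models\ph(a,b_n)$.
\item If $C\ind_A I$, then $I\ind_A C$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $I'$ as in Lemma \ref{lem:replace}. The type
$\tp(b'_0/Ab'_{>0})$ implies $\theta$, and by \eqref{eq:both} it does
not fork over $A$.

(ii) Otherwise take $I'$ as in Lemma \ref{lem:replace} for the formula
$\ph(a,y)$. Let $\ph(x,b'_0)$ divide over $A$ along $J$. By
\eqref{eq:both} and extension, we can move $J$ over $Ab'_0$ so that
$b'_{>0}\ind_A J$. By Fact \ref{fct:preserve}, all terms of $J$ then
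realize $\tp(b'_0/Ab'_{>0})$. So they all satisfy $\ph(a,y)$, contrary
to the choice of $J$.

(iii) By Fact \ref{fct:preserve}, $I$ is indiscernible over $AC$, so
every formula in $\tp(b_n/ACb_{<n})$ holds of all $b_m$ with $m\ge n$.
By (i), $b_n\ind_A Cb_{<n}$. Now apply Fact \ref{fct:left}.
\end{proof}

\section{Stable weight and dp-rank}

We recall the two invariants compared in \cite{Us}.

\begin{dfn}\label{dfn:ranks}
Let $p\in S(A)$.
\begin{enumerate}
\item A \emph{randomness pattern} of depth $\alpha$ for $p$ consists
of formulas $\ph_i(x,y_i)$ over $A$ and sequences
$I_i=\seq{b_{i,n}:n<\omega}$, for $i<\alpha$, such that each $I_i$ is
indiscernible over $AI_{\ne i}$, and for every
$\eta\colon\alpha\to\omega$ some $a_\eta\models p$ satisfies
\[
\models\ph_i(a_\eta,b_{i,n})\iff n=\eta(i)
\qquad(i<\alpha,\ n<\omega).
\]
The supremum of the depths of such patterns is $\dpr(p)$. The type $p$
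is \emph{strongly dependent} if it has no pattern of depth $\omega$.
\item A \emph{weight witness} of length $\alpha$ for $p$ consists of
$a\models p$ and tuples $\seq{b_i:i<\alpha}$ such that, for each $i$,
the type $\tp(b_i/A)$ is generically stable, $b_i\ind_A b_{<i}$, and
$\tp(a/Ab_i)$ divides over $A$. The supremum of the lengths of such
witnesses is the \emph{stable pre-weight} $\spwt(p)$.
\item The \emph{stable weight} $\swt(p)$ is the supremum of
$\spwt(p')$ as $p'$ ranges over the nonforking extensions of $p$.
\end{enumerate}
\end{dfn}

\begin{rmk}
In \cite{Us} the $b_i$ are required to form an independent set. This
implies $b_i\ind_A b_{<i}$, so every witness in that sense is a witness
in ours. Also, the parameters from $A$ in $\ph_i$ can be appended to
every term of $I_i$, so allowing them does not affect the dp-rank.
\end{rmk}

\begin{thm}\label{thm:main}
Let $A$ be any set and $p\in S(A)$. If $p$ has a weight witness of
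length $\alpha$, then it has a randomness pattern of depth $\alpha$.
In particular, $\dpr(p)\ge\spwt(p)$.
\end{thm}

\begin{proof}
Let $a$, $\seq{b_i:i<\alpha}$ be the witness. By induction on
$i<\alpha$ we choose a nonforking indiscernible set
$I_i=\seq{b_{i,n}:n<\omega}$ over $A$, with $b_{i,0}=b_i$, such that
\begin{equation}\label{eq:rows}
I_{<i}b_{>i}\ind_A I_i\qquad\text{and}\qquad I_i\ind_A I_{<i}b_{>i}.
\end{equation}
At stage $i$, consider the well-ordered list
\[
\seq{b_j:i\le j<\alpha}^\frown\seq{I_j:j<i}.
\]
The type of each entry over $A$ and the preceding entries does not
fork over $A$. For $b_j$ this follows from $b_j\ind_A b_{<j}$, and for
$I_j$ from the second half of \eqref{eq:rows} at stage $j$. Fact
\ref{fct:left}, with $D=b_i$, gives $I_{<i}b_{>i}\ind_A b_i$. As
$\tp(b_i/A)$ is generically stable, $b_i$ starts a nonforking
indiscernible set $I_i$ over $A$. By extension, move $I_i$ over $Ab_i$
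so that the first half of \eqref{eq:rows} holds. The second half
follows by Lemma \ref{lem:three}(iii).

By \eqref{eq:rows} we have $I_{<i}\ind_A I_i$, and $I_j\ind_A I_{<j}$
for all $j>i$. So $I_{\ne i}\ind_A I_i$ by Fact \ref{fct:left}. By
Fact \ref{fct:preserve}, each $I_i$ is therefore an indiscernible set
over $AI_{\ne i}$.

Choose $\ph_i(x,b_i)\in\tp(a/Ab_i)$ dividing over $A$. By Lemma
\ref{lem:three}(ii), $\ph_i(a,b_{i,n})$ holds for only finitely many
$n>0$. Delete these terms from each $I_i$ and renumber, so that
\[
\models\ph_i(a,b_{i,n})\iff n=0.
\]
Given $\eta\colon\alpha\to\omega$, transpose the terms with indices
$0$ and $\eta(i)$ in every $I_i$. This preserves the type of the array
over $A$, since a formula involves finitely many rows and each row is
an indiscernible set over $A$ and the others. Extend the transpositions
to an automorphism over $A$, and let $a_\eta$ be the image of $a$.
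\end{proof}

\begin{cor}\label{cor:weight}
Every complete type $p$ satisfies $\swt(p)\le\dpr(p)$. If $p$ is
strongly dependent, then every weight witness for every extension of
$p$ is finite.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to an extension of $p$. Once the
parameters of the formulas are appended to the rows, a randomness
pattern for the extension is also one for $p$.
\end{proof}

\begin{dsc}
The second assertion is the finiteness of stable weight which the
main theorem of \cite{Us} yields; in \cite{OU} it is called
rudimentary finiteness. We do not claim a uniform finite bound on the
witnesses for a strongly dependent type which has patterns of every
finite depth.
\end{dsc}

\appendix
\section{Symmetry, definability and stationarity}

The structure theorems of \cite{Us} which we have avoided can be
recovered quickly. If $\tp(b/A)$ is generically stable and
$C\ind_A b$, then by extension $b$ starts a nonforking indiscernible
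set $I$ with $C\ind_A I$, and Lemma \ref{lem:three}(iii) gives
$b\ind_A C$. In particular, nonforking is symmetric between
realizations of generically stable types.

For the rest we assume $T=T^{eq}$. Given Lemma \ref{lem:three}(i), the
argument for definability is the usual one; compare \cite{Sh715} and
Hrushovski and Pillay \cite{HP}.

\begin{prp}
Let $I=\seq{b_n:n<\omega}$ be a nonforking indiscernible set over $A$,
and let $q$ be the global type consisting of the formulas true of
almost all $b_n$.
\begin{enumerate}
\item $q$ does not fork over $A$ and is definable over $\acl(A)$.
\item If $q$ is definable over $A$, then for every $B\supseteq A$ the
only nonforking extension of $q\rest A$ to $B$ is $q\rest B$.
\end{enumerate}
\end{prp}

\begin{proof}
(i) Nonforking is Lemma \ref{lem:three}(i). With $k$ as in Fact
\ref{fct:few}, $\theta(y,c)\in q$ exactly when at least $k$ of
$b_0,\dots,b_{2k-2}$ satisfy $\theta(y,c)$. So the set $X$ of such $c$
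is definable.

Let $M\supseteq A$ be a model and $c\equiv_M c'$. A global coheir of
$\tp(c/M)$ generates over $Mcc'$ a sequence $J$ such that $c^\frown J$
and $c'^\frown J$ are $M$-indiscernible. By Fact \ref{fct:preserve},
both remain indiscernible over a realization of $q\rest Mcc'J$. Hence
$c\in X\iff c'\in X$. So the code of $X$ lies in every model
containing $A$, and therefore in $\acl(A)$.

(ii) Let $b\models q\rest A$ with $b\ind_A B$, and let
$\theta(y)\in q\rest B$. We show that $\theta(b)$ holds. Take $I'$ as
in Lemma \ref{lem:replace}. Since $q$ is $A$-invariant, every formula
of $q$ holds of almost all terms of $I'$. By extension, move $b$ over
$B$ so that $b\ind_A BI'$. Then $I'$ is indiscernible over $Ab$, so
$b'_n\models q\rest Abb'_{<n}$ for all $n$. Thus in both sequences
\[
b'_0,b'_1,b'_2,\dots\qquad\text{and}\qquad b,b'_1,b'_2,\dots
\]
each term realizes $q$ over $A$ and its predecessors. By invariance of
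$q$, the two sequences have the same type over $A$. So $b$ realizes
$\tp(b'_0/Ab'_{>0})$, which implies $\theta$.
\end{proof}

\end{document}
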